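\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[The Duval--Reiner conjecture holds on average]{The Duval--Reiner conjecture for the discrete Hodge Laplacian holds on average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the recently disproved majorization conjecture of Duval and Reiner becomes true for every finite simplicial complex once it is averaged over the spectral parameter. It follows that the eigenvalues $\lambda_j$ of the up-Laplacian and the conjugate vertex degrees $d_j^T$ satisfy $\sum f(\lambda_j)\leq\sum f(d_j^T)$ for every convex function $f$ with monotone second derivative. This covers all power sums, the heat trace and the functions $(x-t)_+^\gamma$ with $\gamma\geq2$. The results allow vertex weights, and in this generality the exponent $2$ is optimal.
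\end{abstract}
\maketitle

\section{Introduction}

The Hodge Laplacian $\Delta^H_k=\Delta_k^++\Delta_k^-$ of a finite simplicial complex $\Sigma$ goes back to Eckmann \cite{Eckmann}, who identified its kernel with the cohomology of $\Sigma$. A basic task since then has been to control the other eigenvalues by simpler data. At the two ends of the spectrum one can do so by comparing different dimensions. Aharoni, Berger and Meshulam \cite{ABM} did this for the smallest eigenvalue of a flag complex. Recently, Bartmann and Keller \cite{BK} treated both ends for arbitrary complexes and proved the conjecture of O \cite{COW} that the largest eigenvalue of $\Delta_k^+$ is non-increasing in $k$. This refines the classical bound by the number $n$ of vertices.

The bound by $n$ is the first in a family of inequalities which Duval and Reiner \cite{DR} proposed for the entire spectrum. Let $\deg(v)$ be the number of $(k+1)$-simplices containing the vertex $v$, and let $d_j^T$ be the number of vertices with $\deg(v)\geq j$. Let $\lambda_1\geq\lambda_2\geq\ldots$ be the eigenvalues of $\Delta_k^+$. The two sequences have the same sum, and we pad them with zeros to the same length. Duval and Reiner proved that they coincide for shifted complexes and conjectured that this is the extreme case.

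\begin{conjecture}[Duval--Reiner]\label{DRcon}
The sequence $(\lambda_j)$ is majorized by $(d_j^T)$. Equivalently, for all $t\geq0$,
\begin{equation}\label{DR}
\sum_j(\lambda_j-t)_+\leq\sum_j(d_j^T-t)_+.
\end{equation}
\end{conjecture}

For graphs this is the conjecture of Grone and Merris \cite{GM}, which was proved by Bai \cite{Bai}. Lew \cite{LewSums} confirmed it for $(k+2)$-partite complexes. However, Huang \cite{Huang} and Zhang, Song and Fan \cite{ZSF} found counterexamples for every $k\geq1$. Majorization is equivalent to the inequality
\begin{equation}\label{trace}
\sum_jf(\lambda_j)\leq\sum_jf(d_j^T)
\end{equation}
for all convex $f$. The counterexamples therefore leave the following question.

\begin{problem}\label{problem}
For which convex functions $f$ does \eqref{trace} hold for every simplicial complex and every $k$?
\end{problem}

Two parts of Conjecture~\ref{DRcon} are known to survive in general. Huang \cite{Huang} proved the inequalities for the first four partial sums, see also \cite{DR,HLW}, and showed that each later one can fail. Gupta \cite{Gupta} proved \eqref{trace} for $f(x)=x^2$, where both sides can be counted explicitly.

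Our main result, Theorem~\ref{main}, states that \eqref{DR} holds for every complex and every $k$ after integration against $t^{-2}\,dt$ over any interval $[a,n]$ with $a>0$. We deduce that \eqref{trace} holds whenever $f$ is convex and $f''$ is monotone, in either direction. In particular,
\begin{equation}\label{gamma}
\sum_j(\lambda_j-t)_+^\gamma\leq\sum_j(d_j^T-t)_+^\gamma\qquad\text{for all }t\geq0
\end{equation}
if $\gamma\geq2$. So the conjecture is repaired by squaring the summands in \eqref{DR}. Its predictions for all power sums, for the heat trace, for the entropy and for the number of rooted forests are correct, with equality exactly in the shifted case. All the inequalities extend to complexes with vertex weights, and for these we show that \eqref{gamma} fails for every $\gamma<2$.

The idea of the proof is to start with all vertex weights equal to zero and to switch them on one at a time, in the order of decreasing degree. The derivative of $\tr f(\Delta_k^+)$ with respect to the weight of $v$ turns out to be a sum of $\deg(v)$ terms, one for each eigenvalue of the link of $v$. A comparison with the complete complex, as in \cite{BK}, bounds each term by the value of $f'$ at the current total weight.

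Section~\ref{prelim} introduces the weighted Laplacians. In Section~\ref{local} we use the localization technique of \cite{Garland,ABM,BK} to compute the derivative just mentioned. The main result is stated and proved in Section~\ref{mainsection}. Section~\ref{morebounds} contains applications, among them the fact that the conjectured bounds on partial sums hold up to the factor $\ee/(\ee-1)$. In Section~\ref{complement} we pass to the complementary complex and obtain the corresponding estimates for the lower part of the spectrum. Section~\ref{optimal} is devoted to optimality.

\section{Preliminaries}\label{prelim}

We use the notation of \cite{BK}. Let $V$ be a set of $n$ vertices, let $\K=\mathcal P(V)$ be the \textit{complete} complex, and let $\Sigma\subseteq\K$ be a \textit{simplicial complex}, that is, a family closed under taking subsets. We write $\Sigma_k$ for its members of cardinality $k+1$, and $v\tau=\{v\}\cup\tau$ for $v\notin\tau$. The space $\ell^2(\Sigma_k)$ consists of the real functions on $\Sigma_k$ with the standard scalar product. Functions on a subcomplex are extended by zero without further notice.

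Fix an order on $V$ and put $\theta(\tau,v\tau)=(-1)^{\#\{u\in\tau\,\mid\, u<v\}}$. For distinct $u,v\notin\rho$, these signs satisfy
\begin{equation}\label{signs}
\theta(\rho,u\rho)\,\theta(u\rho,uv\rho)\,\theta(\rho,v\rho)\,\theta(v\rho,uv\rho)=-1.
\end{equation}
A \textit{weight} is a function $w:V\to[0,\infty)$. We set $w(U)=\sum_{v\in U}w(v)$ and $W=w(V)$. The \textit{coboundary operator} $\delta_k:\ell^2(\Sigma_k)\to\ell^2(\Sigma_{k+1})$ and its adjoint $\partial_k$ are given by
\begin{align*}
\delta_k\phi(\sigma)&=\sum_{v\in\sigma}\sqrt{w(v)}\,\theta(\sigma\setminus\{v\},\sigma)\,\phi(\sigma\setminus\{v\}),\\
\partial_k\psi(\tau)&=\sum_{v:\,v\tau\in\Sigma_{k+1}}\sqrt{w(v)}\,\theta(\tau,v\tau)\,\psi(v\tau).
\end{align*}
By \eqref{signs}, we have $\delta_k\delta_{k-1}=0$. The up-, down- and Hodge Laplacians are
\[\Delta_k^+=\partial_k\delta_k,\qquad\Delta_k^-=\delta_{k-1}\partial_{k-1},\qquad\Delta_k^H=\Delta_k^++\Delta_k^-.\]
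Operators on $\K$ carry a hat. The choice $w=1$ gives the combinatorial Laplacians of the introduction. For positive $w$ one obtains, up to unitary equivalence, the vertex-weighted Laplacians of \cite{LewCompound}.

Throughout, we fix $0\leq k\leq n-2$ and put
\[\deg(v)=\#\{\sigma\in\Sigma_{k+1}\mid v\in\sigma\},\qquad N=\binom{n-1}{k+1}.\]
Then $\deg(v)\leq N$. Summing the squared entries of $\delta_k$ gives
\begin{equation}\label{tr}
\tr\Delta_k^+=\sum_{v\in V}w(v)\deg(v).
\end{equation}
The first two parts of the next lemma are well known; cf.\ \cite{DR} and \cite[Lemma~2.1]{BK}.

\begin{lemma}\label{norm}
Let $w$ be a weight with $W>0$.
\begin{itemize}
\item[(a)] $\widehat\Delta_k^H=W\cdot\mathrm{Id}$, and $\widehat\Delta_k^+/W$ is an orthogonal projection of rank $N$.
\item[(b)] $\Vert\Delta_k^H\Vert\leq W$.
\item[(c)] $\Vert\Delta_k^H\Vert$ is a non-decreasing function of each $w(v)$.
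\end{itemize}
\end{lemma}
\begin{proof}
(a) The diagonal entry of $\widehat\Delta_k^H$ at $\tau$ is $w(V\setminus\tau)+w(\tau)=W$. The only other entries to consider are those at pairs $(u\rho,v\rho)$, and there the up and down parts cancel by \eqref{signs}. Since $\widehat\Delta_k^+\widehat\Delta_k^-=0$, we get $(\widehat\Delta_k^+)^2=W\widehat\Delta_k^+$. The rank follows from \eqref{tr}.

(b) For $\phi\in\ell^2(\Sigma_k)$ we have $\Vert\delta_k\phi\Vert\leq\Vert\widehat\delta_k\phi\Vert$ and $\partial_{k-1}\phi=\widehat\partial_{k-1}\phi$. Now apply (a).

(c) As $\Delta_k^+\Delta_k^-=0$, we have $\Vert\Delta_k^H\Vert=\max\{\Vert\delta_k\Vert^2,\Vert\delta_{k-1}\Vert^2\}$. Replace $\sqrt{w(v)}$ by a real variable $s$. Each $\delta_j$ is affine in $s$, so its norm is convex in $s$. The norm is also even in $s$, because changing the sign of functions on the simplices containing $v$ turns $s$ into $-s$. An even convex function is non-decreasing on $[0,\infty)$.
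\end{proof}

Let $w$ be positive. The matrix of $\delta_k$ is a submatrix of that of $\widehat\delta_k$, so $\Delta_k^+$ has rank at most $N$. We list its positive eigenvalues with multiplicity and append zeros to obtain $\lambda_1\geq\ldots\geq\lambda_N\geq0$. The \textit{conjugate degrees} are
\[d_j^T=w(\{v\in V\mid\deg(v)\geq j\}),\qquad j=1,\ldots,N.\]
Sums over these two sequences always run from $1$ to $N$. Both sequences lie in $[0,W]$, and they have the same sum by \eqref{tr}. We define the \textit{defect}
\[D(t)=\sum_j(d_j^T-t)_+-\sum_j(\lambda_j-t)_+,\]
where $x_+=\max\{x,0\}$. Thus, Conjecture~\ref{DRcon} asserts that $D\geq0$ for $w=1$.

Finally, $\Sigma_{k+1}$ is called \textit{shifted} if, for some total order on $V$, it is closed under replacing a vertex of a simplex by a smaller vertex outside this simplex. For $w=1$, one has $\lambda_j=d_j^T$ for all $j$ if and only if $\Sigma_{k+1}$ is shifted. Sufficiency is \cite[Theorem~1.1]{DR}, and necessity is proved in \cite[Section~3]{Gupta}.

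\section{Localization}\label{local}

In this section, we determine how the spectrum reacts to a change of one weight. Fix $v\in V$ and let
\[L=\{\tau\subseteq V\setminus\{v\}\mid v\tau\in\Sigma\}\]
be the \textit{link} of $v$. It is a subcomplex of $\Sigma$ with $\#L_k=\deg(v)$. We denote its operators by $\delta^L$ and $\partial^L$. They do not depend on $w(v)$. Following \cite{ABM,BK}, we associate to $\phi\in\ell^2(\Sigma_j)$ the function $\phi_v\in\ell^2(L_{j-1})$ given by
\[\phi_v(\rho)=\theta(\rho,v\rho)\,\phi(v\rho).\]

\begin{lemma}\label{identities}
For $\phi\in\ell^2(\Sigma_k)$ and $\psi\in\ell^2(\Sigma_{k+1})$, we have
\[(\delta_k\phi)_v=\sqrt{w(v)}\,\phi|_{L_k}-\delta^L_{k-1}\phi_v\qquad\text{and}\qquad(\partial_k\psi)_v=-\partial^L_{k-1}\psi_v.\]
\end{lemma}
\begin{proof}
For $\tau\in L_k$,
\[(\delta_k\phi)_v(\tau)=\sqrt{w(v)}\,\phi(\tau)+\sum_{u\rho=\tau}\sqrt{w(u)}\,\theta(\tau,v\tau)\theta(v\rho,v\tau)\,\phi(v\rho).\]
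By \eqref{signs}, the product of signs equals $-\theta(\rho,\tau)\theta(\rho,v\rho)$, which gives the first identity. For $\rho\in L_{k-1}$,
\[(\partial_k\psi)_v(\rho)=\sum_{u:\,u\rho\in L_k}\sqrt{w(u)}\,\theta(\rho,v\rho)\theta(v\rho,uv\rho)\,\psi(uv\rho).\]
Here the product of signs equals $-\theta(\rho,u\rho)\theta(u\rho,uv\rho)$, which gives the second one.
\end{proof}

Let $P_\lambda$ be the orthogonal projection onto $\ker(\Delta_k^+-\lambda)$.

\begin{proposition}[Variation formula]\label{variation}
Let $w$ be a weight with $w(v)>0$ and let $f\in C^1(\R)$. Let $\xi_1,\ldots,\xi_{\deg(v)}$ be an orthonormal basis of $\ell^2(L_k)$ with $\delta^L_{k-1}\partial^L_{k-1}\xi_l=\mu_l\xi_l$. Then,
\[\frac{d}{dw(v)}\tr f(\Delta_k^+)=\sum_{l=1}^{\deg(v)}\Big(f'(\mu_l)+\sum_{\lambda\neq\mu_l}\lambda\,\frac{f'(\lambda)-f'(\mu_l)}{\lambda-\mu_l}\,\Vert P_\lambda\xi_l\Vert^2\Big),\]
where $\lambda$ runs over the distinct eigenvalues of $\Delta_k^+$.
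\end{proposition}
\begin{proof}
Let $(\phi_i)$ be an orthonormal basis of $\ell^2(\Sigma_k)$ with $\Delta_k^+\phi_i=\nu_i\phi_i$, and put
\[\psi_i=w(v)^{-1/2}(\delta_k\phi_i)_v,\qquad a_{il}=\langle\phi_i,\xi_l\rangle,\qquad b_{il}=\langle\psi_i,\xi_l\rangle.\]
For a fixed function $\phi$, the only part of $\Vert\delta_k\phi\Vert^2$ that depends on $w(v)$ is $\Vert(\delta_k\phi)_v\Vert^2$. By Lemma~\ref{identities}, its derivative is $w(v)^{-1/2}\langle(\delta_k\phi)_v,\phi|_{L_k}\rangle$. Moreover, a $C^1$-family $A$ of symmetric matrices satisfies $(\tr f(A))'=\tr(f'(A)A')$. This is clear for polynomials and extends to $f\in C^1(\R)$ by approximation. Hence,
\begin{equation}\label{ab}
\frac{d}{dw(v)}\tr f(\Delta_k^+)=\sum_if'(\nu_i)\langle\psi_i,\phi_i|_{L_k}\rangle=\sum_l\sum_if'(\nu_i)\,a_{il}b_{il}.
\end{equation}

We need two relations between the coefficients. The second identity of Lemma~\ref{identities}, applied to $\delta_k\phi_i$, reads $\nu_i(\phi_i)_v=-\sqrt{w(v)}\,\partial^L_{k-1}\psi_i$. Inserting this into the first identity, multiplied by $\nu_i$, gives
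\[\nu_i\psi_i=\nu_i\,\phi_i|_{L_k}+\delta^L_{k-1}\partial^L_{k-1}\psi_i.\]
We take the scalar product with $\xi_l$ and obtain
\begin{equation}\label{rel1}
(\nu_i-\mu_l)\,b_{il}=\nu_i\,a_{il}.
\end{equation}
Next, $\xi_l=\sum_ia_{il}\phi_i$ vanishes on the simplices containing $v$, so $(\xi_l)_v=0$. Therefore, by Lemma~\ref{identities},
\begin{equation}\label{rel2}
\sum_ia_{il}b_{il}=w(v)^{-1/2}\langle(\delta_k\xi_l)_v,\xi_l\rangle=1.
\end{equation}
By \eqref{rel2}, the inner sum in \eqref{ab} equals
\[f'(\mu_l)+\sum_{i:\,\nu_i\neq\mu_l}\big(f'(\nu_i)-f'(\mu_l)\big)\,a_{il}b_{il}.\]
Eliminating $b_{il}$ by means of \eqref{rel1} yields the formula.
\end{proof}

\section{Main Result}\label{mainsection}

The defect $D$ may take negative values. The following theorem shows that these are always compensated by positive values at larger $t$.

\begin{theorem}[Main estimate]\label{main}
Let $\Sigma$ be a simplicial complex with a positive weight $w$, and let $\Lambda\geq\Vert\Delta_k^H\Vert$, for instance $\Lambda=W$. Then, for all $0<a\leq\Lambda$,
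\[\int_a^\Lambda D(t)\,\frac{dt}{t^2}\geq0.\]
\end{theorem}

We first draw the consequence for Problem~\ref{problem}. Convex functions on $[0,W]$ are always assumed to be continuous. A hypothesis on $f''$ includes the assumption that the distributional second derivative on $(0,W)$ is represented by a function.

\begin{corollary}[Trace inequalities]\label{functions}
Let $w$ be positive and let $f:[0,W]\to\R$ be convex such that $t^2f''(t)$ is non-decreasing. Then,
\[\sum_jf(\lambda_j)\leq\sum_jf(d_j^T).\]
In particular, \eqref{gamma} holds for all $\gamma\geq2$. If $w=1$ and $t^2f''(t)$ is strictly increasing, then equality holds if and only if $\Sigma_{k+1}$ is shifted.
\end{corollary}
\begin{proof}
Up to an affine function, $f$ is given by the absolutely convergent integral
\[f(x)=\int_0^W\Big((x-t)_+-\frac{x(W-t)}{W}\Big)f''(t)\,dt.\]
The sequences $(\lambda_j)$ and $(d_j^T)$ have the same length and the same sum, so
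\[\sum_jf(d_j^T)-\sum_jf(\lambda_j)=\int_0^WD(t)f''(t)\,dt.\]
Put $\omega(t)=t^2f''(t)$ and $I(a)=\int_a^WD(t)t^{-2}\,dt$. Since $tf''(t)$ is integrable near $0$, we have $\omega(t)\to0$ as $t\to0$. Thus, for $s>0$ the set $\{\omega>s\}$ is an interval with end points $a_s>0$ and $W$, where $a_s=W$ if it is empty. By Fubini's theorem,
\[\int_0^WD(t)f''(t)\,dt=\int_0^\infty I(a_s)\,ds,\]
and this is non-negative by Theorem~\ref{main}.

Suppose that $\omega$ is strictly increasing and that equality holds. If $I$ were positive on an interval $[a,b]$ with $0<a<b<W$, then $I(a_s)>0$ for $\omega(a)<s<\omega(b)$, which is impossible. As $I$ is continuous, we get $I=0$, hence $D=0$, and hence $\lambda_j=d_j^T$ for all $j$. The last statement now follows from the characterization at the end of Section~\ref{prelim}.
\end{proof}

\begin{remark}
Let $w=1$. For $k=0$, Bai's theorem \cite{Bai} gives the stronger statement $D\geq0$; we do not use it. The case $f(x)=x^2$ of Corollary~\ref{functions} is Gupta's inequality \cite{Gupta}. A different substitute for Conjecture~\ref{DRcon} is proved in \cite{ZSF}, where the spectrum is majorized by the conjugate degree sequence of the $k$-simplices. In contrast to Corollary~\ref{functions}, that bound is in general not attained by shifted complexes when $k\geq1$.
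\end{remark}

The proof of Theorem~\ref{main} rests on the following estimate for the variation formula.

\begin{lemma}\label{derivative}
Let $f\in C^1(\R)$ be such that both $f(x)$ and $xf'(x)$ are convex on $[0,\infty)$. Let $w$ be a weight with $w(v)>0$, and let $M>0$ satisfy $M\geq\Vert\Delta_k^H\Vert$. Then,
\[\frac{d}{dw(v)}\tr f(\Delta_k^+)\leq\deg(v)\,f'(M).\]
\end{lemma}
\begin{proof}
Let $\xi=\xi_l$ and $\mu=\mu_l$ be as in Proposition~\ref{variation}. For $\lambda\neq\mu$, put
\[K(\lambda)=\lambda\,\frac{f'(\lambda)-f'(\mu)}{\lambda-\mu}=\frac{\lambda f'(\lambda)-\mu f'(\mu)}{\lambda-\mu}-f'(\mu).\]
The eigenvalue $\lambda=0$ does not contribute to the variation formula. It therefore suffices to show that
\begin{equation}\label{oneterm}
\sum_{\lambda>0,\ \lambda\neq\mu}K(\lambda)\Vert P_\lambda\xi\Vert^2\leq f'(M)-f'(\mu).
\end{equation}
Since $L$ is a subcomplex of $\Sigma$, we have $\partial^L_{k-1}\xi=\partial_{k-1}\xi$. Moreover, $\xi-P_0\xi$ lies in $\ran\partial_k\subseteq\ker\partial_{k-1}$. Hence,
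\[\mu=\Vert\partial_{k-1}\xi\Vert^2=\Vert\partial_{k-1}P_0\xi\Vert^2\leq M\Vert P_0\xi\Vert^2,\]
that is,
\[\sum_{\lambda>0}\Vert P_\lambda\xi\Vert^2\leq1-\frac{\mu}{M}.\]
In particular $\mu\leq M$, and if $\mu=M$, then both sides of \eqref{oneterm} vanish. Let $\mu<M$. The convexity of $xf'(x)$ shows that $K$ is non-decreasing on $[0,M]\setminus\{\mu\}$, and the convexity of $f$ shows that $K(M)\geq0$. All eigenvalues of $\Delta_k^+$ are at most $M$. So the left-hand side of \eqref{oneterm} is at most
\[K(M)\Big(1-\frac{\mu}{M}\Big)=f'(M)-f'(\mu).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the functions
\begin{equation}\label{fa}
f_a(x)=a\int_a^\infty(x-t)_+\frac{dt}{t^2}=\begin{cases}x-a-a\log(x/a),&x\geq a,\\0,&x<a,\end{cases}
\end{equation}
and
\[g(x)=a\int_a^\Lambda(x-t)_+\frac{dt}{t^2}.\]
The function $f_a$ is convex and $C^1$, and $xf_a'(x)=(x-a)_+$ is convex. Thus, Lemma~\ref{derivative} applies to $f_a$. Furthermore, $g=f_a$ on $[0,\Lambda]$ and $g'(x)=f_a'(\min\{x,\Lambda\})$.

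Enumerate the vertices so that $\deg(v_1)\geq\ldots\geq\deg(v_n)$, and let $W_i=w(\{v_1,\ldots,v_i\})$ with $W_0=0$. For $0\leq s\leq W$, define a weight $w_s\leq w$ of total mass $s$ by
\[w_s(v_i)=\min\{w(v_i),(s-W_{i-1})_+\}.\]
Let $F(s)$ be the value of $\tr f_a(\Delta_k^+)$ for the weight $w_s$. Then $F$ is continuous, $F(0)=0$ and $F(W)=\sum_jg(\lambda_j)$.

For $W_{i-1}<s<W_i$, only the weight of $v_i$ varies, and it is positive. By Lemma~\ref{norm}~(b) and (c), the Hodge Laplacian of $w_s$ has norm at most $M=\min\{s,\Lambda\}$. Lemma~\ref{derivative} now gives $F'(s)\leq\deg(v_i)\,g'(s)$. Integrating, we arrive at
\[\sum_jg(\lambda_j)\leq\sum_{i=1}^n\deg(v_i)\big(g(W_i)-g(W_{i-1})\big)=\sum_{j=1}^N\ \sum_{i:\,\deg(v_i)\geq j}\big(g(W_i)-g(W_{i-1})\big).\]
By the choice of the enumeration, the last inner sum runs over an initial segment and telescopes to $g(d_j^T)$. Therefore,
\[0\leq\sum_jg(d_j^T)-\sum_jg(\lambda_j)=a\int_a^\Lambda D(t)\,\frac{dt}{t^2}.\qedhere\]
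\end{proof}

\begin{remark}
Let $w=1$ and $1\leq k\leq\dim(\Sigma)$. Bartmann and Keller \cite[Corollary~4.2]{BK} proved that $\Vert\Delta_k^H\Vert=\Vert\Delta_{k-1}^+\Vert\leq\Vert\Delta_0^+\Vert$. So in all these dimensions Theorem~\ref{main} holds with $\Lambda$ equal to the largest Laplacian eigenvalue of the underlying graph, which for sparse complexes is much smaller than $n$.
\end{remark}

\section{More bounds on the spectrum of $\Delta_k^+$}\label{morebounds}

We now spell out what Corollary~\ref{functions} says about some standard spectral quantities. From here on, all weights are positive.

\begin{proposition}[Power sums, entropy and forests]\label{powers}
For $0<q<1<p$ and $s>0$, we have
\begin{align*}
\sum_j\lambda_j^p&\leq\sum_j(d_j^T)^p,&\sum_j\lambda_j^q&\geq\sum_j(d_j^T)^q,\\
\sum_j\lambda_j\log\lambda_j&\leq\sum_jd_j^T\log d_j^T,&\det(\mathrm{Id}+s\Delta_k^+)&\geq\prod_j(1+s\,d_j^T).
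\end{align*}
For $w=1$, equality in any one of them holds if and only if $\Sigma_{k+1}$ is shifted.
\end{proposition}
\begin{proof}
Apply Corollary~\ref{functions} to $x^p$, $-x^q$, $x\log x$ and $-\log(1+sx)$. The corresponding functions $t^2f''(t)$ are $p(p-1)t^p$, $q(1-q)t^q$, $t$ and $(st)^2/(1+st)^2$. All of them are positive and strictly increasing.
\end{proof}

For $w=1$, the determinant above is the generating function of the rooted $(k+1)$-dimensional forests of $\Sigma$, counted with their homological multiplicities; see \cite{BernardiKlivans}.

The next estimate concerns the partial sums, in terms of which Conjecture~\ref{DRcon} was originally formulated. It limits the size of any counterexample, uniformly in the dimension.

\begin{proposition}[Partial sums]\label{partial}
For $1\leq r\leq N$, we have
\[\sum_{j=1}^r\lambda_j\leq\frac{\ee}{\ee-1}\sum_{j=1}^rd_j^T.\]
\end{proposition}
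\begin{proof}
Let $a=d_r^T$. If $a=0$, then $\sum_{j\leq r}d_j^T=\tr\Delta_k^+$ and there is nothing to prove. Otherwise, let $f_a$ be as in \eqref{fa}. Since $\log y\leq y/\ee$, we have
\[\big((1-\ee^{-1})x-a\big)_+\leq f_a(x)\leq(x-a)_+\qquad\text{for }x\geq0.\]
Together with Corollary~\ref{functions}, this gives
\[(1-\ee^{-1})\sum_{j=1}^r\lambda_j-ra\leq\sum_jf_a(\lambda_j)\leq\sum_jf_a(d_j^T)\leq\sum_{j=1}^rd_j^T-ra.\qedhere\]
\end{proof}

\section{Complementation}\label{complement}

Let $\overline\Sigma$ be the complex which consists of all subsets of $V$ with at most $k+1$ elements and of the members of $\K_{k+1}\setminus\Sigma_{k+1}$. Passing from $\Sigma$ to $\overline\Sigma$ reflects both the spectrum and the conjugate degrees, a symmetry that goes back to \cite{DR}. It turns Theorem~\ref{main} into the statement that negative values of $D$ are also compensated at smaller $t$.

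\begin{theorem}\label{dual}
For all $0\leq a<W$,
\[\int_0^aD(t)\,\frac{dt}{(W-t)^2}\geq0.\]
Moreover, \eqref{trace} holds for every convex $f:[0,W]\to\R$ such that $(W-t)^2f''(t)$ is non-increasing. If $w=1$ and this function is strictly decreasing, then equality holds if and only if $\Sigma_{k+1}$ is shifted.
\end{theorem}
\begin{proof}
Adding simplices of dimension at most $k$ changes neither $(\lambda_j)$ nor $(d_j^T)$, so we may assume $\Sigma_k=\K_k$. We mark the quantities of $\overline\Sigma$ by a bar. By Lemma~\ref{norm}~(a),
\[\Delta_k^++\overline\Delta{}_k^+=\widehat\Delta_k^+=WP\]
with an orthogonal projection $P$ of rank $N$. Both summands are non-negative, so they vanish on $\ker P$ and leave $\ran P$ invariant. Hence $\overline\lambda_j=W-\lambda_{N+1-j}$. The degree of $v$ in $\overline\Sigma$ is $N-\deg(v)$, which gives $\overline d{}_j^T=W-d^T_{N+1-j}$. As $(\lambda_j)$ and $(d_j^T)$ have the same sum, it follows that $\overline D(t)=D(W-t)$.

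Now apply Theorem~\ref{main} to $\overline\Sigma$, and Corollary~\ref{functions} to $\overline\Sigma$ and the function $f(W-x)$. For the equality case, note that the sequences of $\overline\Sigma$ coincide if and only if those of $\Sigma$ do.
\end{proof}

\begin{corollary}\label{monotone}
Inequality \eqref{trace} holds for every convex $f:[0,W]\to\R$ with monotone second derivative. In particular, for all $t>0$,
\[\sum_j(t-\lambda_j)_+^2\leq\sum_j(t-d_j^T)_+^2\qquad\text{and}\qquad\sum_j\ee^{-t\lambda_j}\leq\sum_j\ee^{-td_j^T}.\]
For $w=1$, the last inequality is an equality if and only if $\Sigma_{k+1}$ is shifted.
\end{corollary}
\begin{proof}
Use Corollary~\ref{functions} if $f''\geq0$ is non-decreasing, and Theorem~\ref{dual} if it is non-increasing.
\end{proof}

\section{Optimality}\label{optimal}

The first part of the next theorem shows that the exponent $2$ in \eqref{gamma} cannot be lowered. The second part shows that, even without weights, \eqref{DR} can fail on nearly all of $[0,n]$. In particular, the range of integration in Theorem~\ref{main} cannot be replaced by $[a,Ca]$ for any constant $C>1$.

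\begin{theorem}\label{sharp}
Let $k=1$.
\begin{itemize}
\item[(a)] There is a two-dimensional complex on seven vertices such that, for every $0<\gamma<2$, inequality \eqref{gamma} fails for some positive weight.
\item[(b)] For infinitely many $n$, there is a two-dimensional complex on $n$ vertices such that, for $w=1$, we have $D(t)<0$ whenever $2\sqrt n\leq t\leq n-2$.
\end{itemize}
\end{theorem}

Both examples belong to the following family. It contains the seven-vertex counterexample of \cite{ZSF}, and complexes with a complete core are also central in \cite{Huang}.

Let $S$ be a finite set, let $E_0$ be a set of $c$ edges in $S$, and let $\tau_1\neq\tau_2$ be two further edges in $S$. Put $E_i=E_0\cup\{\tau_i\}$ for $i=1,2$ and $E=E_1\cup E_2$. Let $V=S\cup\{v_1,v_2\}$ with two new vertices, and let $\Sigma$ be generated by all triangles in $S$ and the triangles $v_i\tau$ with $\tau\in E_i$, $i=1,2$. Let $w(v_1)=w(v_2)=\varepsilon$ and $m=w(S)$, and let $m_0$ be the total weight of the vertices covered by $E$. We assume that
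\[m_0<m\qquad\text{and}\qquad N_0:=\binom{\#S-1}{2}\geq c+2.\]

In this section, hats refer to the complete complex on $S$. For $x>m_0$, consider the quadratic form
\[B_x(\xi)=x\Vert\xi\Vert^2-\Vert\widehat\partial_0\xi\Vert^2\qquad\text{on }\ell^2(E).\]
It is positive definite by Lemma~\ref{norm}~(b), applied to the graph formed by $E$. For $F\subseteq E$, let $p_F(x)$ be the determinant of $B_x$ on $\ell^2(F)$. This is the characteristic polynomial of the operator $\Delta_1^-$ of the graph formed by $F$. Let $\chi_i$ be the component of $1_{\tau_i}$ which is $B_x$-orthogonal to $\ell^2(E_0)$, and let $\kappa(x)\in[0,1)$ be the absolute value of the cosine of the $B_x$-angle between $\chi_1$ and $\chi_2$. We have $B_x(\chi_i)=p_{E_i}/p_{E_0}$, and the Gram determinant of $\chi_1,\chi_2$ is $p_E/p_{E_0}$. Hence,
\begin{equation}\label{h}
h(x):=1-\kappa(x)^2=\frac{p_E(x)\,p_{E_0}(x)}{p_{E_1}(x)\,p_{E_2}(x)}.
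\end{equation}
Note that $\kappa$ does not depend on $\varepsilon$.

\begin{lemma}\label{twocones}
Suppose that $\kappa>0$ on $[m,m+2\varepsilon]$. Then there are $m<x_-<x_+<m+2\varepsilon$ with
\[x_\pm=m+\varepsilon\pm\varepsilon\kappa(x_\pm)\]
such that every function $f\geq0$ which vanishes on $[0,m_0]$ satisfies
\begin{equation}\label{four}
\sum_jf(\lambda_j)-\sum_jf(d_j^T)\geq f(x_-)+f(x_+)-f(m)-f(m+2\varepsilon).
\end{equation}
\end{lemma}
\begin{proof}
The points $x_\pm$ exist by the intermediate value theorem, since $0<\kappa<1$. The vertices $v_1,v_2$ have degree $c+1$. The vertices of $S$ have degree at least $N_0$, with equality for those not covered by $E$. So the conjugate degrees larger than $m_0$ are $m+2\varepsilon$, occurring $c+1$ times, and $m$, occurring $N_0-c-1$ times.

The positive eigenvalues of $\Delta_1^+$ are those of $\Delta_2^-$. We describe $\psi\in\ell^2(\Sigma_2)$ by its restriction $\psi_0$ to the triangles in $S$ and by its localizations $\psi_i=\psi_{v_i}\in\ell^2(E_i)$, $i=1,2$. Put $\xi=\psi_1+\psi_2$. By Lemma~\ref{identities}, the quadratic form of $x-\Delta_2^-$ is
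\[x\Vert\psi_0\Vert^2-\Vert\widehat\partial_1\psi_0+\sqrt\varepsilon\,\xi\Vert^2+B_x(\psi_1)+B_x(\psi_2).\]
Let $x>m_0$ and $x\neq m$. By Lemma~\ref{norm}~(a), the block $x-\widehat\delta_1\widehat\partial_1$ of $\psi_0$ acts as $x-m$ on the $N_0$-dimensional space $\ran\widehat\delta_1$ and as $x$ on its orthogonal complement. The Schur complement of this block is
\[B_x(\psi_1)+B_x(\psi_2)-\varepsilon\Vert\xi\Vert^2-\frac{\varepsilon\Vert\widehat\delta_1\xi\Vert^2}{x-m}=B_x(\psi_1)+B_x(\psi_2)-\beta B_x(\psi_1+\psi_2)\]
with $\beta=\varepsilon/(x-m)$, where we used $\Vert\widehat\delta_1\xi\Vert^2=m\Vert\xi\Vert^2-\Vert\widehat\partial_0\xi\Vert^2$.

Extend a $B_x$-orthonormal basis of $\ell^2(E_0)$ by a multiple of $\chi_i$ to one of $\ell^2(E_i)$. In these bases, the last form splits into $c$ blocks of size two with determinant $1-2\beta$ and one block with determinant $(1-\beta)^2-\beta^2\kappa^2$. Therefore,
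\[\det(x-\Delta_2^-)=Q(x)\,(x-m)^{N_0-c-2}(x-m-2\varepsilon)^c\big((x-m-\varepsilon)^2-\varepsilon^2\kappa(x)^2\big),\]
where $Q$ is the product of $p_{E_1}p_{E_2}$ and a power of $x$. By \eqref{h}, all factors are analytic on $(m_0,\infty)$. So the sequence $(\lambda_j)$ contains $x_-$ and $x_+$, at least $c$ copies of $m+2\varepsilon$ and at least $N_0-c-2$ copies of $m$. As $f\geq0$, this gives \eqref{four}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(a) Let $S=\{1,2,3,4,5\}$, $E_0=\{12,13\}$, $\tau_1=14$ and $\tau_2=24$. For small $\eta>0$, put
\[w(1)=w(2)=1,\qquad w(3)=w(4)=\eta,\qquad w(5)=\eta^{3/2}.\]
Then $m_0=2+2\eta$ and $m=m_0+\eta^{3/2}$. The four graphs in \eqref{h} are two stars, a path and a triangle with a pendant edge. Their polynomials are
\begin{align*}
p_{E_0}(x)&=(x-1)(x-2-\eta),\\
p_{E_1}(x)&=(x-1)^2(x-2-2\eta),\\
p_{E_2}(x)&=(x-1-\eta)\big(x^2-(3+\eta)x+2\big),\\
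p_E(x)&=x(x-1)(x-2-\eta)(x-2-2\eta).
\end{align*}
Thus, for $z>0$,
\[h(m_0+z)=\frac{(2+2\eta+z)(\eta+z)^2}{(1+\eta+z)\big(z+(\eta+z)(2\eta+z)\big)}.\]
Evaluating this function and its logarithmic derivative at $z=\eta^{3/2}$, we find
\[h(m)\to0\qquad\text{and}\qquad(m-m_0)\frac{h'(m)}{h(m)}\to-1\qquad\text{as }\eta\to0.\]
Let $f(x)=(x-m_0)_+^\gamma$, so that $(m-m_0)f''(m)/f'(m)=\gamma-1<1$. We can therefore fix $\eta$ such that $\kappa(m)>0$ and $(hf')'(m)<0$.

Now let $\varepsilon\to0$. Lemma~\ref{twocones} applies and, with $\kappa$ and $\kappa'$ evaluated at $m$,
\[x_\pm=m+\varepsilon(1\pm\kappa)\pm\varepsilon^2(1\pm\kappa)\kappa'+O(\varepsilon^3).\]
By Taylor's formula, the right-hand side of \eqref{four} equals
\[\varepsilon^2\big(2\kappa\kappa'f'(m)-(1-\kappa^2)f''(m)\big)+O(\varepsilon^3)=-\varepsilon^2(hf')'(m)+O(\varepsilon^3).\]
This is positive for small $\varepsilon$, so \eqref{gamma} fails at $t=m_0$.

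(b) Let $w=1$, let $q$ be a large even integer and let $\#S=m=5q^2/4$, so that $n=m+2$. Let $E_0$ be the vertex-disjoint union of two graphs: a path with two edges and end points $a_1,a_2$, and the complete bipartite graph $K_{q+1,q+1}$ with one edge $b_1b_2$ removed. Let $\tau_i=a_ib_i$. Then $m_0=2q+5$ and $c=(q+1)^2+1$, so the standing assumptions hold for large $q$.

Let $A$ be the graph Laplacian of $E_0$ and $G=(x-A)^{-1}$. The $B_x$-Gram matrix of $\chi_1,\chi_2$ is the Schur complement of the block $\ell^2(E_0)$ in $B_x$. Since $\mathrm{Id}+A(x-A)^{-1}=xG$, its entries are
\[x\big(1_{i=j}-\langle1_{a_i}-1_{b_i},G(1_{a_j}-1_{b_j})\rangle\big),\qquad i,j\in\{1,2\},\]
up to a sign off the diagonal. The two diagonal entries agree by symmetry. Hence $\kappa=|R|$, where
\[R(x)=\frac{G(a_1,a_2)+G(b_1,b_2)}{1-G(a_1,a_1)-G(b_1,b_1)}.\]
For the path, Cramer's rule gives $G(a_1,a_2)=1/\big(x(x-1)(x-3)\big)$. For the bipartite graph, we split into functions that are even and odd under an involution exchanging the two sides and mapping $b_1$ to $b_2$. This gives
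\[G(b_1,b_1)\pm G(b_1,b_2)=\Big(x-q-\frac{q}{x-q-1\pm q}\Big)^{-1},\]
and so
\[G(b_1,b_2)=\frac{-q^2}{x(x-q-1)\big(x^2-(3q+1)x+2q^2\big)}.\]
Moreover, $\Vert G\Vert\leq(|x|-m_0)^{-1}$ for $|x|>m_0$. It follows that
\[q^6R(q^2\zeta)\to\zeta^{-3}-\zeta^{-4}\qquad\text{as }q\to\infty,\]
uniformly on a complex neighborhood of $\zeta=5/4$. Hence the derivatives converge as well. The limit and its derivative are positive at $5/4$. Thus, for large $q$, the function $\kappa$ is positive and strictly increasing on $[m,m+2]$.

For $m_0\leq t\leq m$, we apply Lemma~\ref{twocones} with $\varepsilon=1$ and $f(x)=(x-t)_+$ and obtain
\[-D(t)\geq x_-+x_+-2m-2=\kappa(x_+)-\kappa(x_-)>0.\]
Since $m=n-2$, and $m_0\leq2\sqrt n$ for large $q$, the claim follows.
\end{proof}

\begin{remark}
By Corollary~\ref{functions} and Theorem~\ref{sharp}~(a), inequality \eqref{gamma} holds for all complexes with positive vertex weights if and only if $\gamma\geq2$. We do not know whether a smaller exponent suffices for $w=1$. We also do not claim that the density $t^{-2}$ in Theorem~\ref{main} or the constant in Proposition~\ref{partial} is best possible, and a description of all functions in Problem~\ref{problem} remains open.
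\end{remark}

\end{document}
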